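\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ci}{\mathcal{C}^{\infty}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Rem}{\mathcal{R}}
\newcommand{\bigo}{\mathcal{O}}
\newcommand{\op}{\operatorname}
\newcommand{\Sph}{S_{\op{ph}}}
\newcommand{\Ssc}{S_{\op{sc}}}
\newcommand{\pheis}{\Psi_{\op{Heis}}}

\begin{document}

\title{An elementary construction of the resolvent of Bochner Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Charles proved that the resolvent of the Bochner Laplacian on high powers of a line bundle, and the projectors onto its eigenvalue clusters, are semiclassical Heisenberg pseudodifferential operators. We give a short proof which needs no noncommutative symbol algebra and no mapping property of Heisenberg operators. The symbol equations are solved by a division and a Hermite expansion, and self-adjointness identifies any local right parametrix with the resolvent.
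\end{abstract}

\section{Introduction}

On a high power of a line bundle, the Bochner Laplacian resembles at small scale the Hamiltonian of a particle in a constant magnetic field. A theorem of Charles \cite{Ch} makes this precise for the resolvent and the spectral projectors, to all orders and including the singularity of the resolvent on the diagonal. Our purpose is to prove that theorem by elementary means.

Throughout, $(M,g)$ is a closed Riemannian manifold of dimension $n=2d$, and $L\to M$ is a Hermitian line bundle with a unitary connection $\nabla$ of curvature $-i\omega$. Except in Section \ref{sec:general}, we suppose that $\omega$ and $g$ are \emph{compatible}: $\omega=g(J\cdot,\cdot)$ for an almost complex structure $J$. For $k\geqslant1$, let $\Delta_k=\frac12\nabla^*\nabla$ act on sections of $L^k$. With $\N=\{0,1,\dots\}$, we set
$$P_k=k^{-1}\Delta_k,\qquad h=k^{-1/2},\qquad Z=\C\setminus(\tfrac d2+\N).$$
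Being elliptic and self-adjoint, $P_k$ has an orthonormal basis of smooth eigensections, with eigenvalues tending to $+\infty$ \cite[\S 8]{Sh}.

Faure and Tsujii \cite{FT} showed that in a bounded window these eigenvalues gather around $\frac d2+\N$ as $k\to\infty$. The kernel of the projector onto the lowest cluster was expanded by Ma and Marinescu \cite{MM}, and the higher clusters were treated by Kordyukov \cite{Ko} and Charles \cite{Ch2}. Faure \cite{Fa} has recently studied the analogous projectors on cotangent bundles. None of these results is used below. The only earlier proof of Theorem \ref{theo:main} that we know is the one in \cite{Ch}, whose definitions we now recall.

\subsection*{Heisenberg pseudodifferential operators}

By a \emph{chart} we mean a coordinate domain $U$, identified with a convex open subset of $\R^n$, together with a unit section $s$ of $L|_U$. We write $\nabla s=-i\beta\otimes s$, so that $\omega=d\beta$. Using $s^k$ and Lebesgue measure, we view sections over $U$ as functions, and Schwartz kernels as distributions on $U\times U$.

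A sequence of smooth functions is \emph{negligible} if its derivatives of every order $r\geqslant0$ are $\bigo(k^{-\infty})$ on compact sets. Multiplication by $e^{ik\varphi}$, with $\varphi$ real and smooth, preserves this property, so it makes sense for sections of $L^k$. An operator family is \emph{residual} if its kernels form a negligible sequence of sections of $(L\boxtimes\overline L)^k$. These families make up the space $k^{-\infty}\Psi^{-\infty}(L)$. The sign $\equiv$ means equality up to a negligible or residual term.

For an open subset $V$ of a Euclidean space, we use three spaces of symbols.
\begin{itemize}
\item $S^m(V)$ is the space of families $a(h,\cdot)\in\Ci(V\times\R^n)$, $h\in(0,1]$, with $\partial_v^\alpha\partial_\xi^\gamma a=\bigo(\langle\xi\rangle^{m-|\gamma|})$ for all $\alpha,\gamma$, uniformly in $h$ and locally uniformly in $v$.
\item $\Sph^m(V)$ consists of the symbols independent of $h$ which have an asymptotic expansion as $|\xi|\to\infty$ in smooth homogeneous functions of degrees $m,m-1,\dots$. We call these functions the \emph{homogeneous components}.
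\item $\Ssc^m(V)$ consists of the symbols $a$ having \emph{coefficients} $a_j\in\Sph^{m-j}(V)$ such that $a-\sum_{j<N}h^ja_j\in h^NS^{m-N}(V)$ for all $N$. We write $a\sim\sum h^ja_j$.
\end{itemize}
In a chart, put $u=x-y$, $v=\frac12(x+y)$ and $\Phi(x,y)=\beta(v)\cdot u$. To $a\in S^m(U)$ we attach the kernels
$$I(a)=(2\pi h)^{-n}\int e^{iu\cdot\xi/h}a(h,v,\xi)\,d\xi,\qquad K(a)=e^{ik\Phi}I(a).$$
A family $(A_k)$ of operators on $\Ci(M,L^k)$ belongs to $\pheis^m(L,\nabla)$ if its kernel is negligible off the diagonal and if, for every chart and every $\rho\in\Ci_0(U)$, the kernel of $\rho A_k\rho$ is $K(a)$ for some $a\in\Ssc^m(U)$. It has principal symbol $\sigma\in\Ci(T^*M)$ if $a_0=\rho^2\sigma$ for all these data. The intersection of these spaces over $m$ is $\pheis^{-\infty}(L,\nabla)$.

The Weyl quantization $a^w$ of $a\in\Sch'(\R^{2d})$ is the operator with kernel
\begin{equation}\label{eq:W}
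(Wa)(q,q')=(2\pi)^{-d}\int e^{ip\cdot(q-q')}a\bigl(\tfrac12(q+q'),p\bigr)\,dp .
\end{equation}
Let $H=\frac12(|q|^2+|p|^2)$. The Hermite functions $\phi_\alpha$, $\alpha\in\N^d$, satisfy $H^w\phi_\alpha=(|\alpha|+\frac d2)\phi_\alpha$. For $z\in Z$ and $E\in\frac d2+\N$, define $R_{d,z}$ and $\pi_{d,E}$ by
$$R_{d,z}^w=(H^w-z)^{-1},\qquad \pi_{d,E}^w=1_{\{E\}}(H^w).$$
We transport them to $T_x^*M$ by the coordinates
\begin{equation}\label{eq:qp}
q_j=\xi(e_j),\qquad p_j=\xi(f_j),
\end{equation}
where $(e_j,f_j=Je_j)$ is an orthonormal basis of $T_xM$. Such a basis is also symplectic.

\begin{theo}[Charles {\cite[Theorem 1.1]{Ch}}]\label{theo:main}
Suppose that $\omega$ and $g$ are compatible.
\begin{enumerate}
\item For each $z\in Z$ there is $Q(z)\in\pheis^{-2}(L,\nabla)$, with principal symbol $R_{d,z}$ on every cotangent space, such that
$$(P_k-z)Q_k(z)\equiv\op{id},\qquad Q_k(z)(P_k-z)\equiv\op{id}.$$
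Both relations are equalities for large $k$.
\item For each $E\in\frac d2+\N$, the projectors $\Pi_k=1_{[E-1/2,E+1/2]}(P_k)$ form an element of $\pheis^{-\infty}(L,\nabla)$, with principal symbol $\pi_{d,E}$ on every cotangent space.
\end{enumerate}
\end{theo}

As in \cite{Ch}, we construct a parametrix and then apply Cauchy's formula. Our starting point, Lemma \ref{lem:laplacian}, is the computation of \cite[Lemma 4.1]{Ch} carried to all orders. The simplification lies in the three steps that follow it.

\begin{enumerate}
\item \emph{Inverting the symbol.} In \cite[Sections 6--8]{Ch}, a product of symbols is constructed and identified with the Weyl product through the metaplectic representation. The inverse comes from the theory of Shubin's isotropic algebra, and its smoothness in the base point takes a further argument based on the Calder\'on--Vaillancourt theorem. We solve instead a differential equation $(\square-z)a=b$. Dividing repeatedly by $\frac12|\xi|^2$ leaves a Schwartz error, and on Schwartz functions $\square$ is diagonal in a Hermite basis.

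\item \emph{Passing to the resolvent.} The proof in \cite{Ch} uses a global two-sided parametrix. It therefore needs the invariance of the operator class, and also an ideal property which is derived from estimates on symbols of type $\frac12$ \cite[Sections 3--5]{Ch}. We use only a right parametrix in each chart. Residual operators are detected by powers of $P_k$, so they are stable under bounded functions of $P_k$. This forces each local parametrix to agree with the true resolvent.

\item \emph{The order of the projector.} In \cite[Theorem 8.4]{Ch}, the order $-\infty$ is obtained by applying the theory to every odd power of $P_k$. Here the divisions of the first step produce polynomials in $z$, and the Cauchy integral annihilates them.
\end{enumerate}

Apart from the Fourier transform and the elementary properties of oscillatory integrals, we rely on three textbook results: asymptotic summation of symbols, Hermite expansion of Schwartz functions, and the regularity and spectral theory of one fixed elliptic operator.

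\begin{rem}
The individual devices have a history. Order by order expansions of the rescaled resolvent occur in \cite{MM} and \cite{Ko}. The operator $\square$ is the twisted Laplacian, whose diagonalization is classical \cite{Th}. The use of a transform like \eqref{eq:W} to study it on the Schwartz space can be found in \cite{BO}. Testing regularity with powers of an elliptic operator is standard. Note also that the calculus of \cite{Ch} covers elliptic operators which are not self-adjoint. These lie outside Theorem \ref{theo:main}, and we do not treat them.
\end{rem}

\subsubsection*{Outline of the paper}
Section \ref{sec:local} computes the action of $P_k$ on the kernels $K(a)$, and Section \ref{sec:symbol} solves the resulting equations. Section \ref{sec:residual} deals with residual operators. Theorem \ref{theo:main} is proved in Section \ref{sec:resolvent}. Section \ref{sec:general}, which is not needed for it, removes the compatibility assumption.

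\section{Local expressions}\label{sec:local}

In this section and the next we work in a fixed chart. Symbols may depend on $z\in Z$, regarded as two more base variables, and all estimates are then locally uniform in $z$.

We use asymptotic summation in its two usual forms. Any sequence of smooth homogeneous functions of degrees $m-j$ is the sequence of components of a symbol in $\Sph^m$ \cite[Proposition 18.1.3]{Ho}. Any sequence $a_j\in\Sph^{m-j}$ is the sequence of coefficients of a symbol in $\Ssc^m$ \cite[Section E.1.2]{DZ}.

Integration by parts and differentiation under the integral give
\begin{equation}\label{eq:rules}
u_jI(a)=I(ih\,\partial_{\xi_j}a),\qquad \tfrac hi\partial_{x_j}I(a)=I\bigl((\xi_j+\tfrac h{2i}\partial_{v_j})a\bigr).
\end{equation}
If $c\in h^NS^{m-N}(U)$ and $N>m+n+r$, absolute convergence shows that $I(c)$ is of class $\mathcal C^r$, with
\begin{equation}\label{eq:bound}
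\partial_{u,v}^\gamma I(c)=\bigo(h^{N-n-r}),\qquad|\gamma|\leqslant r,
\end{equation}
uniformly in $u\in\R^n$ and locally uniformly in $v\in U$. The next lemma collects the standard consequences.

\begin{lemme}\label{lem:standard}
Let $a\in\Ssc^m(U)$.
\begin{enumerate}
\item[(i)] $I(a)$ is negligible off the diagonal. It is negligible everywhere if all the coefficients of $a$ vanish.
\item[(ii)] Let $f\in\Ci(U\times U)$ have Taylor series $\sum f_\alpha(v)u^\alpha$ at $u=0$. Then $fI(a)\equiv I(b)$, where $b\in\Ssc^m(U)$ and $b\sim\sum f_\alpha(v)(ih\partial_\xi)^\alpha a$.
\item[(iii)] If $G_k\equiv I(a)$ on $U\times U$ and $\rho\in\Ci_0(U)$, then $\rho(x)G_k(x,y)\rho(y)$ is exactly $I(b)$ for some $b\in\Ssc^m(U)$ with $b_0=\rho^2a_0$.
\end{enumerate}
The same statements hold with $K$ in place of $I$.
\end{lemme}

\begin{proof}
For $|\alpha|=N$, \eqref{eq:rules} gives $u^\alpha I(a)=I(c)$ with $c\in h^NS^{m-N}$. If all the coefficients vanish, $a$ itself lies in $h^NS^{m-N}$ for every $N$. So (i) follows from \eqref{eq:bound}.

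For (ii), apply Taylor's formula in $u$ at order $N$. By \eqref{eq:rules}, $fI(a)-I(b)$ is a finite sum of terms $f'I(c)$, with $f'$ smooth and independent of $h$, and $c\in h^NS^{m-N}$. As $N$ is arbitrary, \eqref{eq:bound} shows that it is negligible.

For (iii), let $b$ be given by (ii) for $f=\rho(x)\rho(y)$. The difference $fG_k-I(b)$ is defined for $v\in U$, $u\in\R^n$. It is negligible on $U\times U$ and equals $-I(b)$ off the support of $f$. By the proof of (i), it is $\bigo(h^\infty)$ in $\Ci(U_v,\Sch(\R^n_u))$. Fourier inversion in $u$ writes it as $I(c)$ with $c\in\bigcap_Nh^NS^{-N}$, where we take $c=0$ when $h^{-2}$ is not an integer. Replace $b$ by $b+c$.

The statements for $K$ follow on multiplying by $e^{\pm ik\Phi}$.
\end{proof}

We say that a differential operator on $U\times\R^n$ has \emph{degree} $\leqslant\mu$ if it is a finite sum of terms $f(v)\xi^\alpha\partial_\xi^\gamma\partial_v^\delta$ with $f$ smooth and $|\alpha|-|\gamma|\leqslant\mu$. Set $\omega_{j\ell}=\partial_j\beta_\ell-\partial_\ell\beta_j$ and
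\begin{equation}\label{eq:box}
X_j=\xi_j+\tfrac i2\sum_\ell\omega_{j\ell}(v)\partial_{\xi_\ell},\qquad\square=\tfrac12\sum_{j,\ell}g^{j\ell}(v)X_jX_\ell .
\end{equation}

\begin{lemme}\label{lem:laplacian}
There are differential operators $\square_j$ of degree $\leqslant2-j$, with $\square_0=\square$, such that for every $a\in\Ssc^m(U)$,
$$P_kK(a)\equiv K(b),\qquad b\in\Ssc^{m+2}(U),\qquad b_j=\sum_{\ell=0}^j\square_\ell\,a_{j-\ell}.$$
Here $P_k$ acts in the variable $x$.
\end{lemme}

\begin{proof}
With $D_j=\frac hi\partial_{x_j}-h^{-1}\beta_j(x)$ and $\kappa=(\det g)^{1/2}$, we have
\begin{equation}\label{eq:P}
P_k=\tfrac12\sum_{j,\ell}\kappa^{-1}D_j\,\kappa g^{j\ell}D_\ell .
\end{equation}
Say that a formal series $\sum h^jT_j$ has order $\mu$ if each $T_j$ has degree $\leqslant\mu-j$. Orders add under composition. By Lemma \ref{lem:standard}(ii), multiplying $K(a)$ by $f(x,y)$ amounts, up to a negligible term, to applying to $a$ a series of order $0$ with leading term $f(v,v)$.

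Next, Taylor's formula gives
\begin{equation}\label{eq:phase}
\partial_{x_j}\Phi-\beta_j(x)=\tfrac12\,\partial_j\beta(v)\cdot u+\beta_j(v)-\beta_j(v+\tfrac u2)=\sum_\ell c_{j\ell}(x,y)u_\ell ,
\end{equation}
with $c_{j\ell}$ smooth and $c_{j\ell}(v,v)=\frac12\omega_{j\ell}(v)$. Since $kh=h^{-1}$, we deduce from \eqref{eq:rules} that
$$D_jK(a)=K\bigl((\xi_j+\tfrac h{2i}\partial_{v_j})a\bigr)+\sum_\ell c_{j\ell}\,K(i\partial_{\xi_\ell}a).$$
So $D_j$ acts through a series of order $1$ with leading term $X_j$.

Each factor of \eqref{eq:P} preserves negligible kernels. Hence $P_k$ acts through a series $\sum h^j\square_j$ of order $2$. Its leading term is $\square$, because the $X_j$ commute with functions of $v$.
\end{proof}

\section{The symbol equation}\label{sec:symbol}

The operator $\square$ contains no derivative in $v$, so it acts on each cotangent space separately. In \eqref{eq:box}, $X_j$ is the value at $Y=\partial_j$ of the operator $\xi(Y)+\frac i2\partial_{\omega(Y,\cdot)}$, which is linear in the vector $Y$. We may therefore compute $\square$ in any orthonormal basis. In the coordinates \eqref{eq:qp} we get
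$$\square=\tfrac12\sum_{j=1}^d\Bigl((q_j+\tfrac i2\partial_{p_j})^2+(p_j-\tfrac i2\partial_{q_j})^2\Bigr).$$
The map $W$ of \eqref{eq:W} is a partial Fourier transform followed by a linear change of variables, so it is an automorphism of $\Sch(\R^{2d})$ and of $\Sch'(\R^{2d})$. By the computation \eqref{eq:rules} with $h=1$, it turns $q_j+\frac i2\partial_{p_j}$ into $q_j$, and $p_j-\frac i2\partial_{q_j}$ into $\frac1i\partial_{q_j}$. Thus
\begin{equation}\label{eq:intertwine}
W\,\square\,W^{-1}=H^w\otimes\op{id},\qquad\text{that is,}\qquad(\square a)^w=H^wa^w .
\end{equation}

\begin{lemme}\label{lem:schwartz}
The operator $\square-z$ is a bijection of $\Ci(U\times Z,\Sch(\R^n))$.
\end{lemme}

\begin{proof}
The statement is local in $v$, so we may choose the basis $(e_j,f_j)$ smoothly in $v$, by the Gram--Schmidt process. Expansion in the Hermite basis $\phi_\alpha\otimes\phi_\gamma$ is a topological isomorphism from $\Sch(\R^{2d})$ onto the space of rapidly decreasing sequences \cite[Theorem V.13]{RS}. By \eqref{eq:intertwine}, $\square-z$ multiplies the coefficient of index $(\alpha,\gamma)$ of $Wa$ by $|\alpha|+\frac d2-z$. The reciprocal of this number, and each of its derivatives in $z$, is bounded uniformly in $\alpha$ on compact subsets of $Z$.
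\end{proof}

Let $\A^m$ be the space of symbols in $\Sph^m(U\times Z)$ each of whose homogeneous components is a \emph{polynomial in $z$}. An operator of degree $\leqslant\mu$ maps $\A^m$ to $\A^{m+\mu}$.

\begin{lemme}\label{lem:division}
For every $b\in\A^m$ there is $a\in\A^{m-2}$ such that $(\square-z)a=b$.
\end{lemme}

\begin{proof}
By \eqref{eq:box}, $\square=H+T$, where $H=\frac12|\xi|_v^2$ and $T$ has degree $\leqslant0$. Replace $b$ by its series of homogeneous components, and consider the formal solution
$$\sum_{N\geqslant0}\bigl(H^{-1}(z-T)\bigr)^NH^{-1}b .$$
The $N$-th term contains only degrees $\leqslant m-2-2N$. So each degree receives finitely many contributions, and all are polynomial in $z$. Choose $a'\in\A^{m-2}$ with this expansion. The components of $r=b-(\square-z)a'$ all vanish, which means that $r\in\Ci(U\times Z,\Sch(\R^n))$. By Lemma \ref{lem:schwartz}, we can take $a=a'+(\square-z)^{-1}r$, which has the same components as $a'$.
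\end{proof}

\begin{prop}\label{prop:parametrix}
There is $a\in\Ssc^{-2}(U\times Z)$, with coefficients $a_j\in\A^{-2-j}$ and $a_0=R_{d,z}$, such that $(P_k-z)K(a)\equiv\delta(x-y)$ on $U\times U$, locally uniformly in $z\in Z$.
\end{prop}

\begin{proof}
Use Lemma \ref{lem:division} to solve successively
$$(\square-z)a_0=1,\qquad(\square-z)a_j=-\sum_{\ell=1}^j\square_\ell\,a_{j-\ell}\in\A^{-j},$$
and take $a\sim\sum h^ja_j$. By Lemmas \ref{lem:laplacian} and \ref{lem:standard}(i), $(P_k-z)K(a)\equiv K(1)=\delta(x-y)$.

By \eqref{eq:intertwine}, the first equation reads $(H^w-z)a_0^w=\op{id}$. Pairing with the Hermite functions shows that $H^w-z$ is injective on $\Sch'(\R^d)$. Hence $a_0^w=(H^w-z)^{-1}$.
\end{proof}

\section{Residual operators}\label{sec:residual}

This section uses no assumption on the curvature.

\begin{lemme}\label{lem:negligible}
A sequence $t_k\in L^2(M,L^k)$ is smooth and negligible if and only if, for every $N\in\N$, the sections $P_k^Nt_k$ are in $L^2$ with norm $\bigo(k^{-\infty})$.
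\end{lemme}

\begin{proof}
In a chart, $kP_k=\Delta_0+kY+k^2f$, where the elliptic operator $\Delta_0$, the first order operator $Y$ and the function $f$ do not depend on $k$. This gives the direct implication.

For the converse, put $t_{k,N}=P_k^Nt_k$. Suppose that for some $r\in\N$ and all $N$, $t_{k,N}$ is $\bigo(k^{-\infty})$ in the Sobolev space $H^r_{\op{loc}}(U)$. This holds for $r=0$. Then
$$\Delta_0t_{k,N}=k\,t_{k,N+1}-kYt_{k,N}-k^2f\,t_{k,N}$$
is $\bigo(k^{-\infty})$ in $H^{r-1}_{\op{loc}}(U)$. Interior elliptic regularity \cite[\S 7]{Sh} says that $t\in H^r_{\op{loc}}$ and $\Delta_0t\in H^{r-1}_{\op{loc}}$ imply $t\in H^{r+1}_{\op{loc}}$, with the corresponding bounds on seminorms. So our supposition holds for $r+1$, hence for all $r$. The Sobolev embedding theorem concludes the proof.
\end{proof}

\begin{cor}\label{cor:residual}
If $(\Rem_k)$ is residual and the functions $f_k:\op{sp}(P_k)\to\C$ are uniformly bounded, then $(f_k(P_k)\Rem_k)$ is residual.
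\end{cor}

\begin{proof}
Apply Lemma \ref{lem:negligible} to the bundle $L\boxtimes\overline L$ over $M\times M$. Let $(\varphi_j)$ be an orthonormal eigenbasis of $P_k$, with eigenvalues $\lambda_j$. The normalized Laplacian of the product has the eigenbasis $\varphi_j\boxtimes\overline\varphi_\ell$, with eigenvalues $\lambda_j+\lambda_\ell$. So a kernel $\sum r_{j\ell}\,\varphi_j\boxtimes\overline\varphi_\ell$ is smooth and negligible exactly when, for each $N$, the sum
$$\sum_{j,\ell}(\lambda_j+\lambda_\ell)^{2N}|r_{j\ell}|^2$$
is finite and $\bigo(k^{-\infty})$. Composing on the left with $f_k(P_k)$ multiplies $r_{j\ell}$ by $f_k(\lambda_j)$.
\end{proof}

If the data depend on a parameter and the hypotheses hold uniformly, both proofs give uniform conclusions.

\section{Resolvent and spectral projectors}\label{sec:resolvent}

We now prove Theorem \ref{theo:main}. Take any chart $U$, the symbol $a$ of Proposition \ref{prop:parametrix}, and functions $\rho,\chi\in\Ci_0(U)$ with $\chi=1$ near $\op{supp}\rho$. Let $B_k(z)$ be the operator on $M$ with kernel $\chi(x)K(a)(x,y)\rho(y)$. For fixed $k$ it is an ordinary pseudodifferential operator, so it and its adjoint preserve smooth sections. The kernel $[P_k,\chi]K(a)\rho(y)$ is supported away from the diagonal, hence negligible by Lemma \ref{lem:standard}(i). Therefore
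\begin{equation}\label{eq:right}
(P_k-z)B_k(z)=\rho-\Rem_k(z),
\end{equation}
with $\Rem(z)$ residual, locally uniformly in $z\in Z$.

\subsubsection*{Spectral gaps}

Sum \eqref{eq:right} over a finite partition of unity to get $(P_k-z)\widetilde B_k=\op{id}-\widetilde\Rem_k$. Given a compact set $C\subset Z$, the $L^2$ operator norm of $\widetilde\Rem_k(z)$ is less than $1$ for all $z\in C$ once $k$ is large. If such a $z$ were an eigenvalue of $P_k$, it would be real, and a unit eigensection $\varphi$ would satisfy
$$0=\langle\widetilde B_k\varphi,(P_k-z)\varphi\rangle=1-\langle\widetilde\Rem_k\varphi,\varphi\rangle,$$
which is impossible. Applying this to a compact neighborhood of $C$ in $Z$, we find $\epsilon>0$ and $k_0$ such that
\begin{equation}\label{eq:gap}
\op{dist}(C,\op{sp}(P_k))\geqslant\epsilon\qquad\text{for }k\geqslant k_0 .
\end{equation}

\subsubsection*{Proof of the first assertion}

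Fix $z\in Z$. Let $\Pi_k^z$ be the orthogonal projector onto $\ker(P_k-z)$. Define $Q_k(z)=f(P_k)$, where $f(\lambda)=(\lambda-z)^{-1}$ for $\lambda\neq z$ and $f(z)=0$. Then
$$(P_k-z)Q_k(z)=Q_k(z)(P_k-z)=\op{id}-\Pi_k^z .$$
The operator $\Pi_k^z$ projects onto a finite dimensional space of smooth sections, and it vanishes for large $k$ by \eqref{eq:gap}. So $(\Pi_k^z)$ and $(\Pi_k^zB_k(z))$ are residual. In particular $Q(z)$ satisfies the two relations of the theorem, with equality for large $k$.

Apply $Q_k(z)$ to \eqref{eq:right}:
\begin{equation}\label{eq:compare}
Q_k(z)\rho=B_k(z)+Q_k(z)\Rem_k(z)-\Pi_k^zB_k(z).
\end{equation}
The function $f$ is bounded on each of the discrete sets $\op{sp}(P_k)$, uniformly in $k$ by \eqref{eq:gap}. Corollary \ref{cor:residual} then gives $Q_k(z)\rho\equiv B_k(z)$.

The chart is arbitrary, and $\rho$ can be taken equal to $1$ on any given compact subset of $U$. So the kernel of $Q_k(z)$ is negligible off the diagonal of $M\times M$, and in every chart it is $\equiv K(a)$. By Lemma \ref{lem:standard}(iii), $Q(z)$ belongs to $\pheis^{-2}(L,\nabla)$ and has principal symbol $a_0=R_{d,z}$. \qed

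\subsubsection*{Proof of the second assertion}

Let $C\subset Z$ be the positively oriented circle $|z-E|=\frac12$. In any chart, set
$$b=\frac i{2\pi}\int_Ca\,dz\in\Ssc^{-2}(U),\qquad\text{with coefficients}\quad b_j=\frac i{2\pi}\int_Ca_j\,dz .$$
Cauchy's formula for $H^w$ gives $b_0=\pi_{d,E}$. The homogeneous components of $a_j$ are polynomials in $z$, so those of $b_j$ vanish. Thus every $b_j$ has order $-\infty$. Since $b-\sum_{j<N}h^jb_j\in h^NS^{-2-N}$ for all $N$, it follows that $b\in\Ssc^m(U)$ for every $m$.

By \eqref{eq:gap}, for $k\geqslant k_0$ and $z\in C$ we have $\Pi_k^z=0$ and $\|Q_k(z)\|\leqslant\epsilon^{-1}$, and moreover $\Pi_k=\frac i{2\pi}\int_CQ_k(z)\,dz$. Integrating \eqref{eq:compare} and using Corollary \ref{cor:residual} uniformly on $C$, we find that
$$\text{the kernel of }\Pi_k\rho\ \text{ is }\ \equiv\chi(x)K(b)(x,y)\rho(y).$$
The finitely many $k<k_0$ do not affect this relation, because both kernels are smooth for every $k$. As in the first assertion, Lemma \ref{lem:standard} now shows that $(\Pi_k)$ belongs to $\pheis^m(L,\nabla)$ for every $m$, with principal symbol $\pi_{d,E}$. \qed

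\begin{rem}
In \cite[Section 3]{Ch} the class $\pheis^m$ is also presented globally. There the kernel is, near the diagonal, $F^k$ times a semiclassical kernel with parameter $h$, where $F$ is a section of $L\boxtimes\overline L$ of the local form $e^{i\Phi'}s\boxtimes\overline s$ with $\Phi'=\Phi+\bigo(|u|^3)$. Our proof does not depend on the equivalence of the two presentations. It uses only that $\Phi$ is real, vanishes on the diagonal, and satisfies $\partial_{x_j}\Phi-\beta_j(x)=\frac12\sum_\ell\omega_{j\ell}u_\ell+\bigo(|u|^2)$, as in \eqref{eq:phase}. The same is true of $\Phi'$. So for any such $F$, the kernels of $Q_k(z)$ and $\Pi_k$ divided by $F^k$ are semiclassical kernels in each small chart, with the stated principal symbols. A partition of unity gives the global form.
\end{rem}

\section{Noncompatible metrics}\label{sec:general}

Assume now only that $\omega$ is nondegenerate. Each $T_xM$ has a symplectic basis $(e_j,f_j)$ such that the vectors $\nu_j^{1/2}e_j$, $\nu_j^{1/2}f_j$ are orthonormal, where $0<\nu_1(x)\leqslant\dots\leqslant\nu_d(x)$ are continuous in $x$. In the coordinates \eqref{eq:qp}, $\frac12|\xi|_x^2$ becomes $H_x=\frac12\sum\nu_j(x)(q_j^2+p_j^2)$. The union of the spectra of the $H_x^w$ is the closed set
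$$\Sigma=\Bigl\{\sum_j\nu_j(x)(\alpha_j+\tfrac12)\ :\ x\in M,\ \alpha\in\N^d\Bigr\}.$$
The following extension is also contained in \cite{Ch}.

\begin{theo}
Theorem \ref{theo:main} holds for $z\in\C\setminus\Sigma$ and for the projectors $1_{[E_-,E_+]}(P_k)$, where $E_-<E_+$ lie in $\R\setminus\Sigma$. The principal symbols at $x$ are the Weyl symbols of $(H_x^w-z)^{-1}$ and $1_{[E_-,E_+]}(H_x^w)$.
\end{theo}

\begin{proof}
Take $Z=\C\setminus\Sigma$, replace $H$ by $H_x$, and let $C$ be the circle with diameter $[E_-,E_+]$. Only Lemma \ref{lem:schwartz} needs a new argument, since the basis may no longer be smooth in $v$.

Write $t=(v,z)$ and $A_t=\square-z$. At each $t$, the Hermite expansion still inverts $A_t$ on $\Sch(\R^n)$. When $t$ stays in a compact set, the bases stay in a compact subset of $\op{GL}_n(\R)$ and the numbers $\sum\nu_j(\alpha_j+\frac12)-z$ stay away from $0$. So the operators $A_t^{-1}$ are locally equicontinuous. For $a_t=A_t^{-1}r_t$ we have
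$$a_{t'}-a_t=A_{t'}^{-1}\bigl(r_{t'}-r_t-(A_{t'}-A_t)a_t\bigr).$$
This shows first that $a$ is continuous when $r$ is, and then that $a$ is $\mathcal C^1$ when $r$ is, with $\partial a=A^{-1}(\partial r-(\partial A)a)$. By induction, $a$ is smooth when $r$ is.
\end{proof}

\end{document}
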